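\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hyper}[2]{{}_{#1}F_{#2}}
\newcommand{\Poi}{\operatorname{Poisson}}

\title{\textbf{Stochastic gene expression with a refractory promoter: exact distributions from exponential sampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

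\begin{document}

\maketitle

\begin{abstract}
We study the stationary mRNA level of a gene whose promoter is an irreducible finite Markov chain with one active state. Herbach proved that this level is a Poisson mixture with a generalized hypergeometric transform, whose parameters are eigenvalues of the transition matrix and of a principal submatrix. We give a short proof in the same generality, with no master equation and no recurrence to solve. The $k$-th moment of the mixing variable is the probability that the promoter was active at $k$ independent exponential times in the past. Since the gaps between these times are independent, this probability is a product, and its factors are those of the hypergeometric coefficient. We also recover the mixing density from a finite partial fraction expansion, without Mellin inversion.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many genes are transcribed intermittently, and their mRNA counts therefore vary widely from cell to cell. The classical description uses a promoter that alternates between two states~\cite{PY}. Measured silent periods are often not exponential~\cite{Zoller}, which leads to \emph{refractory} promoters, with one active state $\mathsf{S}_1$ and several inactive states $\mathsf{S}_2,\dots,\mathsf{S}_n$. Writing $\mathsf{M}$ for mRNA and taking its mean lifetime as the unit of time, the reactions are
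\begin{equation}\label{eq:reactions}
\mathsf{S}_i \xrightarrow{\;r_{i,j}\;} \mathsf{S}_j \quad (i\neq j), \qquad
\mathsf{S}_1 \xrightarrow{\;\nu\;} \mathsf{S}_1+\mathsf{M}, \qquad
\mathsf{M} \xrightarrow{\;1\;} \varnothing .
\end{equation}

After work on cyclic promoters~\cite{ZZ,DB}, Herbach~\cite[Section~5]{Herbach} solved this model for every irreducible transition graph. The stationary count is $\Poi(\nu X)$ for a random variable $X\in[0,1]$, and the main theorem of~\cite{Herbach} identifies the Laplace transform of $X$ as a hypergeometric function with spectral parameters. The proof derives a system of partial differential equations for a vector of Laplace transforms, reduces it to an ordinary differential system, and solves the vector recurrence satisfied by the Taylor coefficients. A separate spectral analysis supplies the initial term. It uses the Perron--Frobenius and Gershgorin theorems and a formula of~\cite{Innocentini} for the stationary vector.

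Other routes lead to the same moments. In queueing theory, they follow from the factorial moment recurrence of O'Cinneide and Purdue~\cite{OP}, or from the solution of the $G/M/\infty$ queue by Tak\'acs~\cite{Takacs}. Szavits-Nossan and Grima~\cite{SG} review both and deduce a hypergeometric formula from the second. Lu and Zhang~\cite{LZ} obtain a product of resolvents by solving the time-dependent master equation as a series of ordered integrals and passing to the limit. Finally, Dietz, Lippitt and Sethuraman~\cite[Corollary~2.20]{DLS} find these moments for the limiting occupation laws of certain inhomogeneous chains, starting from a formula of~\cite{DS}. Those laws are stick-breaking measures, whose moments are computed again in~\cite{LS} and which are connected to gene expression in~\cite{LST}.

In this paper, we read the moments directly from the promoter path. Let $h(\lambda)$ be the probability that an active promoter is found active after an independent exponential time of rate $\lambda$, and let $h(0)$ be the stationary probability of being active. The argument is
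\[
\Esp[X^k]=\Prob(\text{active at $k$ independent exponential times})=h(0)h(1)\cdots h(k-1),
\]
after which Cramer's rule evaluates $h$.

The formulas are thus known, and what we offer is this derivation. Its tools are classical. The independence of exponential spacings can be found in R\'enyi~\cite{Renyi}, and combining it with the Markov property is a discounted form of Kac's moment formula~\cite{FP}. Similar products occur for exponential functionals of subordinators~\cite{BY} and for regenerative sets sampled at exponential points~\cite{GP}. The use of Cramer's rule is taken from~\cite{Herbach}.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:poisson} expresses $X$ through the promoter path. The main theorem is proved in Sections~\ref{sec:notation} and~\ref{sec:exact}, and the density of $X$ is obtained in Section~\ref{sec:density}. We end with an application in Section~\ref{sec:application} and a comparison of proofs in Section~\ref{sec:discussion}.

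\section{Mathematical model}
\label{sec:model}

Let $n=N+1\geqslant 2$. The promoter state $E_t$ is a Markov chain on $\{1,\dots,n\}$ with generator $Q$, where $Q_{i,j}=r_{i,j}\geqslant 0$ for $i\neq j$ and rows sum to zero. Our only assumption is that $Q$ is irreducible. We use two textbook consequences~\cite[Chapter~3]{Norris}: the chain visits every state almost surely, and every row of $e^{tQ}$ converges as $t\to\infty$ to the unique stationary distribution $\pi$, viewed as a row vector.

Given the promoter path, molecules are born according to a Poisson process of intensity $\nu\ind{E_t=1}$, where $\nu>0$, and they have independent exponential lifetimes of rate~$1$. We write $M_t$ for the number alive at time $t$. We also consider the process $X_t\in[0,1]$ that follows
\begin{equation}\label{eq:ode}
\dot X_t=\ind{E_t=1}-X_t .
\end{equation}
This is the coordinate $X_{1,t}$ of the simplex-valued process in~\cite[Section~4]{Herbach}. The other coordinates are covered by relabeling the states.

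\section{Poisson representation}
\label{sec:poisson}

From now on $(E_t)_{t\in\RR}$ is the stationary promoter chain, and we set
\begin{equation}\label{eq:X}
X=\int_0^\infty \ind{E_{-u}=1}\,e^{-u}\,du .
\end{equation}
The next statement is standard (see~\cite{DAuria,DB} or~\cite[Proposition~4.3]{AM}). We include its proof for completeness.

\begin{proposition}\label{prop:poisson}
The stationary distribution of $X_t$ is the law of $X$. The stationary distribution of $M_t$ is the law of a variable $M$ such that $M\,|\,X\sim\Poi(\nu X)$.
\end{proposition}

\begin{proof}
Start $(E_t,X_t)$ or $(E_t,M_t)$ at time $-T$ from a stationary distribution, and let $J_T$ be the integral~\eqref{eq:X} restricted to $[0,T]$. By~\eqref{eq:ode}, $X_0=e^{-T}X_{-T}+J_T$. A molecule born at time $-u$ is alive at time $0$ with probability $e^{-u}$. Hence, by Poisson thinning, the number of molecules born after $-T$ and alive at $0$ is $\Poi(\nu J_T)$ given the promoter path.

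Let $T\to\infty$. The laws of $X_0$, $M_0$ and $M_{-T}$ stay fixed, the probability that one of the $M_{-T}$ initial molecules survives tends to $0$, and $J_T\to X$. This identifies both laws. Stationary versions exist, since the same constructions can be run from $T=\infty$.
\end{proof}

\section{Solution for refractory promoters}
\label{sec:solution}

\subsection{Notation and definitions}
\label{sec:notation}

For a complex vector or scalar $c$ and $k\in\NN=\{0,1,\dots\}$, we write
\[
(c)_k=\prod_i c_i(c_i+1)\cdots(c_i+k-1),
\]
with empty products equal to $1$. Scalars are added to vectors componentwise. For vectors $\alpha$ and $\beta$ of lengths $r$ and $r'$, the generalized hypergeometric series is
\[
\hyper{r}{r'}[(\alpha);(\beta);s]=\sum_{k=0}^\infty\frac{(\alpha)_k}{(\beta)_k}\frac{s^k}{k!} .
\]

Let $Q'$ be $Q$ without its first row and column. We denote by $a$ the list of eigenvalues of $-Q'$ and by $b$ the list of nonzero eigenvalues of $-Q$, both with multiplicity. These are the parameters of~\cite{Herbach}, where the matrices are transposed. Finally, let $p(t)=[e^{tQ}]_{1,1}=\Prob(E_t=1\,|\,E_0=1)$ and
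\[
h(\lambda)=\int_0^\infty p(t)\,\lambda e^{-\lambda t}\,dt \quad (\lambda>0), \qquad h(0)=\pi_1 .
\]

\begin{lemma}\label{lem:h}
The lists $a$ and $b$ each have $N$ entries, all with positive real part, and
\begin{equation}\label{eq:h}
h(\lambda)=\prod_{i=1}^N\frac{a_i+\lambda}{b_i+\lambda}, \qquad \lambda\geqslant 0 .
\end{equation}
\end{lemma}

\begin{proof}
If $e^{tR}\to0$ as $t\to\infty$, then the eigenvalues of $R$ have negative real parts, as one sees on eigenvectors. This applies to $Q'$, because the entries of $e^{tQ'}$ are probabilities of paths that avoid state $1$ up to time $t$. It also applies to the restriction of $Q$ to the invariant hyperplane $\{v:\pi v=0\}$, because the rows of $e^{tQ}$ tend to $\pi$. The constant vectors form a complement of this hyperplane on which $Q$ vanishes, so the first claim follows.

For $\lambda>0$, Cramer's rule gives
\[
h(\lambda)=\lambda\,[(\lambda I-Q)^{-1}]_{1,1}=\frac{\lambda\det(\lambda I-Q')}{\det(\lambda I-Q)}=\prod_{i=1}^N\frac{a_i+\lambda}{b_i+\lambda} .
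\]
The identity extends to $\lambda=0$ since $h(\lambda)=\int_0^\infty p(t/\lambda)e^{-t}\,dt\to\pi_1$ as $\lambda\to0$.
\end{proof}

\subsection{Exact mRNA distribution}
\label{sec:exact}

We can now prove the main theorem of~\cite{Herbach}.

\begin{theorem}\label{thm:main}
For all $k\in\NN$ and $s\in\CC$,
\[
\Esp[X^k]=\frac{(a)_k}{(b)_k} \qquad\text{and}\qquad \Esp[e^{sX}]=\hyper{N}{N}[(a);(b);s] .
\]
\end{theorem}

\begin{proof}
Let $k\geqslant1$ and let $\tau_1,\dots,\tau_k$ be exponential variables of rate $1$, independent of each other and of the promoter. Given the promoter path, the events $\{E_{-\tau_j}=1\}$ are independent, and each has probability $X$ by~\eqref{eq:X}. Therefore
\[
\Esp[X^k]=\Prob(E_{-\tau_1}=\dots=E_{-\tau_k}=1).
\]
Sort the $\tau_j$ as $\sigma_1>\dots>\sigma_k$, put $\sigma_{k+1}=0$, and consider the gaps $g_j=\sigma_j-\sigma_{j+1}$. The map $\sigma\mapsto g$ has Jacobian $1$, and the sorted sample has density
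\[
k!\,e^{-(\sigma_1+\dots+\sigma_k)}=\prod_{j=1}^k j\,e^{-jg_j} .
\]
So the gaps are independent, and $g_j$ is exponential of rate $j$.

Given the sample, the promoter is active at the earliest time $-\sigma_1$ with probability $\pi_1$. If it is active at $-\sigma_j$, it is active at $-\sigma_{j+1}$ with probability $p(g_j)$. By the Markov property,
\begin{equation}\label{eq:product}
\Esp[X^k]=\Esp\big[\pi_1\,p(g_1)\cdots p(g_{k-1})\big]=h(0)h(1)\cdots h(k-1),
\end{equation}
which equals $(a)_k/(b)_k$ by~\eqref{eq:h}. As $0\leqslant X\leqslant1$, the series of $e^{sX}$ can be integrated term by term.
\end{proof}

\begin{corollary}\label{cor:mrna}
The stationary mRNA distribution of system~\eqref{eq:reactions} is
\[
\Prob(M=k)=\frac{\nu^k}{k!}\frac{(a)_k}{(b)_k}\,\hyper{N}{N}[(a+k);(b+k);-\nu], \qquad k\in\NN .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:poisson}, $\Prob(M=k)=\nu^k\,\Esp[X^ke^{-\nu X}]/k!$. Expand the exponential, apply Theorem~\ref{thm:main}, and use $(c)_{k+m}=(c)_k(c+k)_m$.
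\end{proof}

\subsection{Mixing density}
\label{sec:density}

A second theorem in~\cite{Herbach} gives the density of $X$. It is obtained there by Mellin inversion and a residue evaluation quoted from Slater~\cite{Slater} (see also~\cite{Dunkl} for such densities). We need only partial fractions and Gauss's limit formula
\begin{equation}\label{eq:gauss}
\lim_{m\to\infty}\frac{(c)_m}{(m-1)!\,m^{c}}=\frac1{\Gamma(c)}, \qquad c\in\CC,
\end{equation}
where $1/\Gamma$ is zero at the poles of $\Gamma$.

\begin{theorem}\label{thm:density}
Suppose that $a_i-a_j\notin\ZZ$ whenever $i\neq j$. Then $X$ has density
\begin{equation}\label{eq:density}
f(x)=\frac1A\sum_{i=1}^N B_i\,x^{a_i-1}\,\hyper{N}{N-1}[(1+a_i-b);(1+a_i-a_i');x]
\end{equation}
on $(0,1)$, where $a_i'$ is the list $a$ without its $i$-th entry and
\[
A=\prod_{j=1}^N\frac{\Gamma(a_j)}{\Gamma(b_j)}, \qquad B_i=\frac{\prod_{j\neq i}\Gamma(a_j-a_i)}{\prod_{j=1}^N\Gamma(b_j-a_i)} .
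\]
\end{theorem}

\begin{proof}
Let $\delta=\sum_j(b_j-a_j)$. Comparing traces gives $\delta=-Q_{1,1}>0$. For $m\geqslant0$ and $L\geqslant1$, put
\[
c_{i,m}=\frac{(1+a_i-b)_m}{m!\,(1+a_i-a_i')_m}, \qquad d_{i,L}=\frac{(b-a_i)_L}{(L-1)!\,(a_i'-a_i)_L} .
\]
By~\eqref{eq:gauss} and the hypothesis on $a$, we have $c_{i,m}=O(m^{-\delta})$ and $L^{-\delta}d_{i,L}\to B_i$. In particular, the series $Af(x)=\sum_{i,m}B_i\,c_{i,m}\,x^{a_i+m-1}$ converges absolutely in $L^1(0,1)$.

For $K\geqslant1$, the polynomials $(a+z)_K$ and $(b+z)_K$ in $z$ are monic of the same degree, and the first has simple roots by hypothesis. The partial fraction expansion of their quotient is
\begin{equation}\label{eq:fractions}
\frac{(b+z)_K}{(a+z)_K}=1+\sum_{i=1}^N\sum_{m=0}^{K-1}\frac{c_{i,m}\,d_{i,K-m}}{z+a_i+m} .
\end{equation}
To check the coefficients, write the left side as
\[
\frac{(b+z)_m}{(a+z)_m}\cdot\frac{(b+z+m)_{K-m}}{(a+z+m)_{K-m}} .
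\]
As $z\to-a_i-m$, the first factor tends to $c_{i,m}$, and the second, multiplied by $z+a_i+m$, tends to $d_{i,K-m}$.

Take $z=k\in\NN$ in~\eqref{eq:fractions}, divide by $K^\delta$ and let $K\to\infty$. By~\eqref{eq:gauss}, the left side tends to $\prod_j\Gamma(a_j+k)/\Gamma(b_j+k)=A\,(a)_k/(b)_k$. On the right, $K^{-\delta}d_{i,K-m}$ is bounded uniformly over $0\leqslant m<K$ and tends to $B_i$ for fixed $m$, while $c_{i,m}/(k+a_i+m)=O(m^{-1-\delta})$. Dominated convergence gives
\[
\frac{(a)_k}{(b)_k}=\frac1A\sum_{i=1}^N\sum_{m=0}^\infty\frac{B_i\,c_{i,m}}{k+a_i+m}=\int_0^1x^kf(x)\,dx .
\]
By Theorem~\ref{thm:main}, the law of $X$ and the finite complex measure $f(x)\,dx$ on $[0,1]$ have the same moments. They coincide by the Weierstrass approximation theorem.
\end{proof}

\begin{remark}
In the version of~\cite{Herbach} that we used, the lower parameters in~\eqref{eq:density} are printed as $1-a_i'$. They should be read as $1+a_i-a_i'$.
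\end{remark}

\section{Application}
\label{sec:application}

The proof of~\eqref{eq:product} uses the Markov property only at times when the promoter is active. It therefore applies to any stationary alternating renewal process with exponential active periods of rate $q$ and inactive periods distributed as a positive variable $T_0$ of finite mean. Conditioning on the first cycle gives
\[
h(\lambda)=\frac{\lambda}{\lambda+q}+\frac{q}{\lambda+q}\,\Esp[e^{-\lambda T_0}]\,h(\lambda), \qquad \lambda>0,
\]
and the stationary probability of being active is $1/(1+q\Esp[T_0])$. Hence, for $k\geqslant1$,
\[
\Esp[X^k]=\frac{1}{1+q\Esp[T_0]}\,\prod_{j=1}^{k-1}\frac{j}{j+q\,(1-\Esp[e^{-jT_0}])} .
\]
This recovers the product formula of Tak\'acs~\cite{Takacs,SG} for such arrival processes. It includes a deterministic $T_0$, the limiting case of the irreversible cycles considered in~\cite[Section~6.1]{Herbach}.

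\section{Discussion and perspectives}
\label{sec:discussion}

The most direct earlier proofs go through the vector recurrence of~\cite{OP,Innocentini,Herbach}. One has to derive it from the forward equation, justify the passage to Taylor coefficients or factorial moments, close it on the active component, sum over the promoter states, and find its initial term. Here these steps are replaced by the single probability~\eqref{eq:product}. The computation also explains the shape of the answer: the integers $1,\dots,k-1$ in the rising factorials are the rates of the gaps between the $k$ sampled times.

Of the linear algebra in~\cite{Herbach}, we keep one application of Cramer's rule. The initial factor $\pi_1=\prod_i a_i/b_i$ is the value at $0$ of the same rational function, so no formula for $\pi$ in terms of principal minors is required. The location of the eigenvalues is read from the long-time behavior of the finite chain. Apart from these facts on finite chains and Poisson thinning, no result on stochastic processes enters Theorem~\ref{thm:main} or Corollary~\ref{cor:mrna}. In particular, we use no ergodic theorem for piecewise-deterministic processes, no queueing formula and no stick-breaking representation.

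With several active states, the sampling argument still applies, but it must record which state is seen at each sampled time. The scalars $h(j)$ are then replaced by the matrices $j(jI-Q)^{-1}$, separated by the diagonal matrix of creation rates, and one finds the matrix products of~\cite{OP,LST,LZ}. These reduce to a product of scalars when the diagonal matrix has rank one, which is the refractory case. We do not obtain a closed form beyond it.

\end{document}
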